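\documentclass[letterpaper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\tol}{\mathfrak{c}}
\newcommand{\euO}{\mathfrak O}
\newcommand{\euP}{\mathfrak P}
\newcommand{\euA}{\mathfrak A}
\newcommand{\euM}{\mathfrak M}
\newcommand{\eub}{\mathfrak b}
\newcommand{\eua}{\mathfrak a}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bN}{\mathbb N}
\newcommand{\bS}{\mathbb S}
\newcommand{\End}{\mathrm{End}}

\begin{document}

\title[Scaffolds and graded modules]{Scaffolds, graded modules and
integral Galois module structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

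\begin{abstract}
Let $L/K$ be a totally ramified extension of local fields of degree
$p^n$, where $p$ is the residue characteristic, and suppose that $L$
carries a scaffold for the action of a $K$-algebra $A$. For scaffolds
of sufficient precision, Byott, Childs and Elder determined the
associated order in $A$ of each fractional ideal of $L$, decided when
the ideal is free, and computed its number of generators and the
embedding dimension of the order. We give a short, self-contained
proof of these results under the original hypotheses. The order is
found by looking at one leading term. The remaining invariants are
read off from a $\bZ^n$-grading on its reduction modulo a uniformizer
of $K$. The method also shows that less precision suffices for the
freeness criterion and the number of generators.
\end{abstract}

\maketitle

\section{Introduction}

Let $L/K$ be a totally ramified extension of local fields of degree
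$p^n$ and residue characteristic $p$, and let $A$ be a $K$-algebra of
dimension $p^n$ acting on $L$. The classical example is the group
algebra of a Galois extension. Each fractional ideal $\euP_L^h$ is a
module over its associated order
$$ \euA=\{\alpha\in A:\alpha\cdot\euP_L^h\subseteq\euP_L^h\}, $$
and one would like to describe $\euA$ and to know whether this module
is free. Byott, Childs and Elder \cite[Theorems 3.1 and 3.6]{BCE}
solved both problems when $L$ has an $A$-scaffold of sufficient
precision. They also found the number of generators of $\euP_L^h$ and
the embedding dimension of $\euA$. Our purpose is to give a simpler
proof of their two theorems, restated below as Theorems \ref{free}
and \ref{count}.

The idea is as follows. A scaffold provides a basis of $L$ indexed by
the box $\{0,\ldots,p-1\}^n$, and a basis of $A$ which acts
approximately by translating indices. Different translations raise
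valuations by amounts which are distinct modulo $p^n$. Every nonzero
element of $A$ therefore has a single leading term, and this is enough
to determine $\euA$. When the precision is high, the errors disappear
modulo a uniformizer $\pi$ of $K$. Then $\euA/\pi\euA$ is a graded
algebra of matrices, with one basis element in each degree belonging
to the box. Consideration of degrees alone shows that it is local, and
that a product of basis elements is a multiple of a basis element.

The only earlier proof of the general result known to us is that of
\cite{BCE}. It uses a dictionary between two indexings of a basis of
$\euP_L^h$ (Lemma 3.7 there), valuation estimates in four cases
(Proposition 3.8), a triangular matrix attached to an arbitrary
candidate generator (in the proof of Theorem 3.1(ii)), and a
three-case analysis of products in $\euA$, which deals with
noncommutativity (Proposition 3.9). Here a single indexing makes the
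dictionary unnecessary, and the estimates become one congruence. The
grading replaces the analysis of products. No candidate generators
need be examined, since the necessity of the freeness criterion
follows from the count of generators.

We now describe our debts to earlier work. Scaffolds were introduced
by Elder \cite{Eld}, and applied to valuation rings by Byott and Elder
\cite{BE}. Our Lemma \ref{shift} reproves, in different notation, the
basic properties of scaffolds from \cite[\S2]{BCE}, and reduction
modulo $\pi\euP_L^h$ is already used in \cite[\S3.2]{BCE}. So is
Nakayama's Lemma, following the treatment of degree $p$ by de Smit and
Thomas \cite{dST}. Filtering operators by their effect on valuations
is central to Bondarko's work on semistable extensions \cite{Bon}, and
bases adapted to this filtration are studied by Bondarko, Ladny and
Pimenov \cite{BLP}. Our leading-term argument is in that spirit. For
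the equivalence between semistability and the existence of a Galois
scaffold, see Keating \cite{Kea}. None of the results of these papers
is assumed in our proofs.

By a local field we mean a complete discretely valued field. Its
characteristic may be $0$ or $p$, and its residue field may be
imperfect. The algebra $A$ may be noncommutative.

\subsection{Outline of the paper}

We recall scaffolds in \S\ref{scaffolds} and express their action in
terms of translations. The two theorems are stated and proved in
\S\ref{structure}. In \S\ref{lower}, which is not needed for those
proofs, we weaken the hypothesis on the precision.

\section{$A$-scaffolds}\label{scaffolds}

Put $q=p^n$. Let $L/K$ be totally ramified of degree $q$, and let $A$
be a $K$-algebra of dimension $q$ acting $K$-linearly on $L$. Write
$\euO_K$ for the valuation ring of $K$, fix a uniformizer $\pi$ of
$K$, and let $\kappa=\euO_K/\pi\euO_K$. Let $v$ be the normalized
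valuation of $L$, so that $v(\pi)=q$, and let
$\euP_L^t=\{x\in L:v(x)\geq t\}$. If $y_1,\ldots,y_q\in L^\times$ have
valuations which are distinct modulo $q$, then
\begin{equation}\label{min}
 v\Big(\sum_k c_ky_k\Big)=\min_k v(c_ky_k)\qquad(c_k\in K).
\end{equation}
Such elements thus form a $K$-basis of $L$. They form an
$\euO_K$-basis of $\euP_L^t$ if their valuations lie in $[t,t+q)$.

Let $\bN=\{0,1,2,\ldots\}$. Our index set is the box
$$ \bS=\{0,\ldots,p-1\}^n\subset\bN^n. $$
Indices are added as vectors in $\bZ^n$, and $\preceq$ is the
coordinatewise partial order. We write $e_1,\ldots,e_n$ for the unit
vectors and $\omega=(p-1,\ldots,p-1)$. Given integers $b_1,\ldots,b_n$
prime to $p$, define the linear form
$$ \eub:\bZ^n\to\bZ,\qquad \eub(s)=\sum_{i=1}^n s_ip^{n-i}b_i. $$
If $s\neq s'$ lie in $\bS$ and $i$ is the last coordinate in which
they differ, then $\eub(s-s')$ is exactly divisible by $p^{n-i}$.
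Hence $\eub$ induces a bijection $\bS\to\bZ/q\bZ$. For $t\in\bZ$, let
$\eua(t)$ be the element of $\bS$ with $\eub(\eua(t))\equiv-t\pmod q$.

\begin{definition}[{\cite[Definition 2.3]{BCE}}]\label{def}
An \emph{$A$-scaffold} on $L$, with shift parameters $b_1,\ldots,b_n$
and precision $\tol\geq1$, is given by elements $\lambda_t\in L$
($t\in\bZ$) and $\Psi_1,\ldots,\Psi_n\in A$ with these properties:
\begin{enumerate}
\item[(i)] $v(\lambda_t)=t$, and $\lambda_t/\lambda_{t'}\in K$ if
$t\equiv t'\pmod q$;
\item[(ii)] $\Psi_i\cdot1=0$, and there are $u_{i,t}\in\euO_K^\times$
such that, modulo $\euP_L^{t+\eub(e_i)+\tol}$,
$$ \Psi_i\cdot\lambda_t\equiv\begin{cases}
 u_{i,t}\lambda_{t+\eub(e_i)}&\text{if }\eua(t)_i\geq1,\\
 0&\text{if }\eua(t)_i=0.\end{cases} $$
\end{enumerate}
We allow $\tol=\infty$, with the convention $\euP_L^\infty=0$.
\end{definition}

\begin{remark}
In \cite{BCE}, a vector $s\in\bS$ is written as the integer
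$\sum_i s_ip^{n-i}$. The statements there involve only differences
$u-s$ with $s\preceq u$, for which integer and vector subtraction
agree.
\end{remark}

Fix a scaffold, and an integer $b$ with $\eua(b)=\omega$. For
$s\in\bS$ and $j\in\bN^n$, put
$$ \Psi^{(s)}=\Psi_n^{s_n}\cdots\Psi_1^{s_1},\qquad
 \mu_j=\begin{cases}\lambda_{b+\eub(j)}&\text{if }j\in\bS,\\
 0&\text{if }j\notin\bS.\end{cases} $$
The symbol $*$ will stand for a unit of $\euO_K$, which may change
from one occurrence to the next.

\begin{lemma}\label{shift}
Let $s\in\bS$, and let $\rho\in L$ have valuation $b$. Then
\begin{enumerate}
\item[(i)] $\Psi^{(s)}\cdot\euP_L^t\subseteq\euP_L^{t+\eub(s)}$ for
all $t\in\bZ$;
\item[(ii)] $\Psi^{(s)}\cdot\mu_j\equiv*\,\mu_{j+s}
\pmod{\euP_L^{b+\eub(j+s)+\tol}}$ for all $j\in\bN^n$;
\item[(iii)] $v(\Psi^{(s)}\cdot\rho)=b+\eub(s)$.
\end{enumerate}
Moreover, the $\Psi^{(s)}$ form a $K$-basis of $A$, and
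$\alpha\mapsto\alpha\cdot\rho$ is a bijection $A\to L$.
\end{lemma}

\begin{proof}
First let $s=e_i$. Then (i) holds because
$\lambda_t,\ldots,\lambda_{t+q-1}$ span $\euP_L^t$ over $\euO_K$. If
$j\in\bS$, then $b+\eub(j)\equiv-\eub(\omega-j)\pmod q$, so
$\eua(b+\eub(j))=\omega-j$. The $i$th coordinate of this vector is
nonzero exactly when $j+e_i\in\bS$, so (ii) is the congruence of
Definition \ref{def}. If $j\notin\bS$, both sides of (ii) vanish. For
general $s$, we obtain (i) and (ii) by applying the factors of
$\Psi^{(s)}$ one at a time, using (i) on the error terms.

Since $\rho\equiv*\,\mu_0\pmod{\euP_L^{b+1}}$, parts (i) and (ii) give
$\Psi^{(s)}\cdot\rho\equiv*\,\mu_s\pmod{\euP_L^{b+\eub(s)+1}}$, whence
(iii). By \eqref{min}, the $\Psi^{(s)}\cdot\rho$ form a $K$-basis of
$L$. The last assertions follow because $\dim_KA=q$.
\end{proof}

\section{Integral $A$-module structure}\label{structure}

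\subsection{Statement of the main results}

Fix $h\in\bZ$, and let $\euA$ be the associated order of $\euP_L^h$ in
$A$. The condition $\eua(b)=\omega$ determines $b$ modulo $q$, and we
now choose $b$ so that $h\leq b<h+q$. For $j\in\bN^n$ and $s\in\bS$,
set
$$ d(j)=\left\lfloor\frac{\eub(j)+b-h}{q}\right\rfloor,\qquad
 w(s)=\min\{d(j+s)-d(j):j\in\bS,\ j+s\in\bS\}, $$
and let
$$ \Phi^{(s)}=\pi^{-w(s)}\Psi^{(s)}. $$
We have $d(0)=w(0)=0$, and taking $j=0$ shows that $w(s)\leq d(s)$. We
write $w=d$ to mean that $w(s)=d(s)$ for every $s\in\bS$.

\begin{theorem}[{\cite[Theorem 3.1]{BCE}}]\label{free}
Let $L$ have an $A$-scaffold of precision $\tol$.
\begin{enumerate}
\item[(i)] If $\tol\geq\max(b-h,1)$, then the $\Phi^{(s)}$ with
$s\in\bS$ form an $\euO_K$-basis of $\euA$. If in addition $w=d$, then
$\lambda_b$ is a free generator of $\euP_L^h$ over $\euA$.
\item[(ii)] If $\tol\geq q+b-h$, then $\euP_L^h$ is free over $\euA$
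precisely when $w=d$. In that case every element of valuation $b$ is a
free generator.
\end{enumerate}
\end{theorem}

The second theorem involves two subsets of $\bS$, both containing $0$:
\begin{align*}
 \DD&=\{u\in\bS:d(u)>d(u-s)+w(s)\text{ whenever }0\prec s\preceq u\},\\
 \EE&=\{u\in\bS:w(u)>w(u-s)+w(s)\text{ whenever }0\prec s\prec u\}.
\end{align*}

\begin{theorem}[{\cite[Theorem 3.6]{BCE}}]\label{count}
Let $L$ have an $A$-scaffold of precision $\tol\geq q+b-h$. Then
\begin{enumerate}
\item[(i)] $\euA$ is a local ring with residue field $\kappa$;
\item[(ii)] the least number of generators of $\euP_L^h$ over $\euA$
is $|\DD|$;
\item[(iii)] the maximal ideal $\euM$ of $\euA$ satisfies
$\dim_\kappa(\euM/\euM^2)=|\EE|$.
\end{enumerate}
\end{theorem}

\subsection{Proofs}

We first rescale Lemma \ref{shift}(ii) to obtain the one congruence on
which everything depends. We then prove Theorem \ref{free}(i), Theorem
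\ref{count} and Theorem \ref{free}(ii), in that order.

Put $x_j=\pi^{-d(j)}\mu_j$, so that $x_0=\lambda_b$ and $x_j=0$ for
$j\notin\bS$. For $j\in\bS$, the valuation $v(x_j)=b+\eub(j)-qd(j)$
lies in $[h,h+q)$. These $x_j$ therefore form an $\euO_K$-basis of
$\euP_L^h$. For $s,j\in\bS$, let
$$ \delta(s,j)=d(j+s)-d(j)-w(s). $$
By the definition of $w(s)$, the minimum of $\delta(s,j)$ over those
$j$ with $j+s\in\bS$ is $0$. Multiplying Lemma \ref{shift}(ii) by
$\pi^{-w(s)-d(j)}$, we get
\begin{equation}\label{key}
 \Phi^{(s)}\cdot x_j\equiv*\,\pi^{\delta(s,j)}x_{j+s}
 \pmod{\euP_L^{\,h+\tol-(b-h)}}\qquad(s,j\in\bS).
\end{equation}
Indeed, the error has valuation at least $v(x_j)+\eub(s)-qw(s)+\tol$,
where $v(x_j)\geq h$ and $\eub(s)-qw(s)\geq\eub(s)-qd(s)\geq-(b-h)$.

\begin{proof}[Proof of Theorem \ref{free}(i)]
As $\tol\geq b-h$, it follows from \eqref{key} that every $\Phi^{(s)}$
lies in $\euA$. Suppose that $\euA$ contains an element
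$\alpha=\sum_sc_s\Phi^{(s)}$ whose coefficients $c_s\in K$ are not all
in $\euO_K$. After subtracting the terms with integral coefficients,
we may assume that $v(c_s)\leq-q$ whenever $c_s\neq0$. By Lemma
\ref{shift}(i), a nonzero term $c_s\Phi^{(s)}$ raises valuations by at
least
$$ m_s=v(c_s)-qw(s)+\eub(s). $$
The $m_s$ are distinct, being distinct modulo $q$. Take $s$ with $m_s$
least, and choose $j\in\bS$ with $j+s\in\bS$ and $\delta(s,j)=0$. By
Lemma \ref{shift}(ii), the term $c_s\Phi^{(s)}$ raises the valuation
of $x_j$ by exactly $m_s$. All other terms raise it by more, so
$$ v(\alpha\cdot x_j)=v(x_j)+m_s=v(c_s)+v(x_{j+s})<-q+(h+q)=h. $$
This contradicts $\alpha\in\euA$. Hence the $\Phi^{(s)}$ form an
$\euO_K$-basis of $\euA$.

Now let $v(\rho)=b$. By Lemma \ref{shift}(iii), the elements
$\pi^{-d(s)}\Psi^{(s)}\cdot\rho$ form an $\euO_K$-basis of $\euP_L^h$,
while the $\pi^{-w(s)}\Psi^{(s)}\cdot\rho$ form one of
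$\euA\cdot\rho$. Thus
\begin{equation}\label{rho}
 \euA\cdot\rho=\euP_L^h\iff w=d\qquad\text{whenever }v(\rho)=b.
\end{equation}
The module $\euA\cdot\rho$ is free on $\rho$, because
$\alpha\mapsto\alpha\cdot\rho$ is injective. Taking $\rho=\lambda_b$
completes the proof.
\end{proof}

Since $\Phi^{(0)}=1$ and $\Phi^{(s)}\cdot1=0$ for $s\neq0$, the rule
$\varepsilon(\alpha)=\alpha\cdot1$ defines a homomorphism of
$\euO_K$-algebras $\varepsilon:\euA\to\euO_K$. Let
$\euM=\varepsilon^{-1}(\pi\euO_K)$. This is a two-sided ideal with
$\euA/\euM=\kappa$, spanned over $\euO_K$ by $\pi$ and the
$\Phi^{(s)}$ with $s\neq0$.

\begin{proof}[Proof of Theorem \ref{count}]
Let $V=\euP_L^h/\pi\euP_L^h$ and $R=\euA/\pi\euA$. If $\alpha\in\euA$
kills $V$, then $\pi^{-1}\alpha\in\euA$. So $R$ is a subalgebra of
$\End_\kappa(V)$. The images $\bar x_j$ of the $x_j$ and $\phi_s$ of
the $\Phi^{(s)}$, for $j,s\in\bS$, are $\kappa$-bases of $V$ and $R$.
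As $\tol-(b-h)\geq q$, the congruence \eqref{key} becomes
\begin{equation}\label{action}
 \phi_s\bar x_j=\begin{cases}
 *\,\bar x_{j+s}&\text{if }j+s\in\bS\text{ and }\delta(s,j)=0,\\
 0&\text{otherwise.}\end{cases}
\end{equation}
Give $\bar x_j$ degree $j$. Then $\End_\kappa(V)$ is a $\bZ^n$-graded
algebra, in which the matrix unit taking $\bar x_j$ to $\bar x_u$ has
degree $u-j$. By \eqref{action}, $\phi_s$ is homogeneous of degree
$s$. Hence \emph{$R$ is a graded subalgebra, whose component of degree
$s$ is $\kappa\phi_s$ for $s\in\bS$ and zero for $s\notin\bS$.} The
image of $\euM$ in $R$ is $J=\bigoplus_{s\neq0}\kappa\phi_s$.

\smallskip
(i) A sum of more than $n(p-1)$ nonzero elements of $\bS$ lies outside
$\bS$, so $J$ is nilpotent. Thus a power of $\euM$ lies in $\pi\euA$,
and the geometric series shows that $1+\euM\subseteq\euA^\times$.
Since $\euA/\euM=\kappa$, the ring $\euA$ is local with maximal ideal
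$\euM$.

\smallskip
(ii) By \eqref{action}, $JV$ is spanned by those $\bar x_u$ for which
$\delta(s,u-s)=0$ for some $s$ with $0\prec s\preceq u$. These are the
$\bar x_u$ with $u\notin\DD$. Hence the $x_u$ with $u\in\DD$ give a
$\kappa$-basis of $V/JV=\euP_L^h/\euM\euP_L^h$. By Nakayama's Lemma,
they form a generating set of least size for $\euP_L^h$ over $\euA$.

\smallskip
(iii) Let $r,s\in\bS$. By the grading, $\phi_r\phi_s$ is zero if
$r+s\notin\bS$, and lies in $\kappa\phi_{r+s}$ if $r+s\in\bS$. In the
latter case, \eqref{action} shows that it is nonzero exactly when, for
some $j\in\bS$ with $j+r+s\in\bS$, the nonnegative integers
$\delta(s,j)$ and $\delta(r,j+s)$ both vanish. Their sum is
$$ d(j+r+s)-d(j)-w(r)-w(s), $$
and its minimum over these $j$ is $w(r+s)-w(r)-w(s)$. This last number
is therefore nonnegative, and is zero exactly when
$\phi_r\phi_s\neq0$. So $J^2$ is spanned by the $\phi_u$ with
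$u\notin\EE$, and $\dim_\kappa(J/J^2)=|\EE|-1$.

The surjection $\euM/\euM^2\to J/J^2$ has kernel
$(\pi\euA+\euM^2)/\euM^2$. This is spanned over $\kappa$ by the class
of $\pi$, because $\pi\euM\subseteq\euM^2$. That class is nonzero,
because $\varepsilon(\euM^2)\subseteq\pi^2\euO_K$. Hence
$\dim_\kappa(\euM/\euM^2)=|\EE|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}(ii)]
If $w=d$, then every element of valuation $b$ is a free generator, by
\eqref{rho}. Conversely, let $\euP_L^h$ be free. Its rank is $1$,
since $\dim_KA=\dim_KL$, so $\DD=\{0\}$ by Theorem \ref{count}(ii).
The generating set found in the proof of that statement is then
$\{x_0\}$. As $v(x_0)=b$, it follows from \eqref{rho} that $w=d$.
\end{proof}

\begin{example}
Take $p=n=2$, $b_1=b_2=1$, $h=-2$ and $\tol\geq7$. Then $b=1$, and
$d(s)=1$ for all nonzero $s\in\bS$, while $w(e_1)=w(e_2)=0$ and
$w(\omega)=1$. For $s\neq0$, the operator $\phi_s$ sends
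$\bar x_{\omega-s}$ to $*\,\bar x_\omega$ and kills the other basis
vectors. Thus $JV=\kappa\bar x_\omega$ and $J^2=0$. The ideal needs
three generators and $\euA$ has embedding dimension four, in agreement
with the biquadratic calculation in \cite[\S4.1]{BCE}.
\end{example}

\section{Scaffolds of lower precision}\label{lower}

For everything except the embedding dimension, it is enough to grade a
quotient of $V$. This gives the following refinement. Its hypothesis
follows from $\tol\geq q+b-h$, and is strictly weaker unless
$b-h=q-1$. For extensions of $p$-adic fields of degree $p$, more
complete results on freeness have been obtained by Gil-Mu\~noz
\cite{GM}.

\begin{proposition}
The conclusions of Theorem \ref{free}(ii) and of Theorem
\ref{count}(i),\,(ii) hold whenever $\tol>2(b-h)$.
\end{proposition}

\begin{proof}
Theorem \ref{free}(i) applies, so \eqref{rho} holds and $\euM$ is
defined as before. Let $V'=\euP_L^h/\euP_L^{b+1}$. This is the graded
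quotient of $V$ obtained by killing the $\bar x_j$ with $v(x_j)>b$.
The error in \eqref{key} lies in $\euP_L^{b+1}$, so \eqref{action}
describes the action of the $\Phi^{(s)}$ on $V'$.

Let $I=\{\alpha\in A:\alpha\cdot x_0\in\euP_L^{b+1}\}$. By Lemma
\ref{shift}(iii) and \eqref{min}, $I$ is spanned over $\euO_K$ by the
$\pi^k\Psi^{(s)}$ with $qk+\eub(s)\geq1$. Hence
$I\cdot\euP_L^t\subseteq\euP_L^{t+1}$ for all $t$. This gives
$I\subseteq\euM$ and $I^q\subseteq\pi\euA$. By the grading, some power
of $\euM$ kills $V'$, and so lies in $I$. Thus a power of $\euM$ lies
in $\pi\euA$, and $\euA$ is again local with maximal ideal $\euM$.

Since $A\cdot x_0=L$, we have
$\euM\euP_L^h\supseteq I\cdot x_0=\euP_L^{b+1}$. Therefore
$\euP_L^h/\euM\euP_L^h=V'/\euM V'$, and a basis of this space is given
by the $x_u$ with $u\in\DD$ and $v(x_u)\leq b$. The second condition
is redundant. Indeed, if $v(x_u)>b$, then $u\neq0$ and
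$\pi^{-d(u)}\Psi^{(u)}\in I\subseteq\euA$. This forces $w(u)=d(u)$,
and taking $s=u$ in the definition of $\DD$ shows that $u\notin\DD$.
So the $x_u$ with $u\in\DD$ again form a generating set of least size,
and the proof of Theorem \ref{free}(ii) applies unchanged.
\end{proof}

\begin{thebibliography}{BCE18}

\bibitem[BCE18]{BCE}
N.~P. Byott, L.~N. Childs and G.~G. Elder, \emph{Scaffolds and
generalized integral Galois module structure}, Ann. Inst. Fourier
(Grenoble) \textbf{68} (2018), no.~3, 965--1010; arXiv:1308.2088.

\bibitem[BE14]{BE}
N.~P. Byott and G.~G. Elder, \emph{Integral Galois module structure
for elementary abelian extensions with a Galois scaffold}, Proc. Amer.
Math. Soc. \textbf{142} (2014), 3705--3712.

\bibitem[BLP25]{BLP}
M.~V. Bondarko, K.~S. Ladny and K.~I. Pimenov, \emph{Bases of
associated Galois modules in general wildly ramified extensions and in
elementary abelian extensions of degree $p^2$}, arXiv:2511.20634.

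\bibitem[Bon02]{Bon}
M.~V. Bondarko, \emph{Local Leopoldt's problem for ideals in totally
ramified $p$-extensions of complete discrete valuation fields},
Algebraic number theory and algebraic geometry, Contemp. Math.
\textbf{300}, Amer. Math. Soc., Providence, RI, 2002, 27--57.

\bibitem[dST07]{dST}
B.~de Smit and L.~Thomas, \emph{Local Galois module structure in
positive characteristic and continued fractions}, Arch. Math. (Basel)
\textbf{88} (2007), 207--219.

\bibitem[Eld09]{Eld}
G.~G. Elder, \emph{Galois scaffolding in one-dimensional elementary
abelian extensions}, Proc. Amer. Math. Soc. \textbf{137} (2009),
1193--1203.

\bibitem[GM26]{GM}
D.~Gil-Mu\~noz, \emph{The module structure of ideals in degree $p$
extensions of $p$-adic fields}, arXiv:2611.02301.

\bibitem[Kea18]{Kea}
K.~Keating, \emph{Galois scaffolds and semistable extensions},
arXiv:1811.00630.

\end{thebibliography}

\end{document}
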